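\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\point}{\,\cdot\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nest}[1]{\mathcal{N}_{#1}}
\newcommand{\rows}{\pi_{\mathrm{R}}}
\newcommand{\masspart}{\mathscr{P}_{\mathrm{m}}}
\newcommand{\bimass}{\mathscr{P}_{\mathrm{m},\preceq}}
\newcommand{\ero}{\mathfrak{e}}
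\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\bp}{\mathbf{p}}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}

\title{Nested fragmentations:\\ a short proof of the characterization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duchamps showed that the jump measure of a simple nested fragmentation is
made of three erosion terms and two mixtures of paintboxes. We give a short
proof of this theorem, in which the only representation result used is de
Finetti's theorem on a countable alphabet. The even integers are observed and
the odd integers serve as witnesses. A jump that leaves the witnesses intact
is an erosion. The other jumps fall into countably many events of finite rate,
on each of which the witnesses supply the colours of a paintbox. The same
argument covers the outer and the inner jumps, and it needs no asymptotic
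frequencies.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The genealogy of a sample of genes runs inside the phylogeny of the species
that carry them, and the two trees may have different shapes~\cite{Mad97}.
At a given time, the sample is grouped in two ways: by ancestral gene, and
more coarsely by ancestral species. A joint model for the two trees is
therefore a process with values in pairs of nested partitions.

For a single tree, the Markov branching models of Aldous~\cite{Ald96} are
closely tied to homogeneous fragmentations~\cite{HMPW08}, which
Bertoin~\cite{Ber01,Ber06} described by an erosion coefficient and a
dislocation measure. For two trees, Crane~\cite{Cra17} builds the gene tree
conditionally on the species tree, and Blancas, Duchamps, Lambert and
Siri-J\'egousse~\cite{BDLS18} classify simple nested coalescents. In forward
time, Duchamps~\cite{Duc20} proved that a simple nested fragmentation is
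described by
\begin{itemize}
\item three \emph{erosion coefficients} $c_\out$, $c_{\inn,1}$ and
$c_{\inn,2}$;
\item an \emph{outer dislocation measure} $\nu_\out$, for the splitting of a
species around its genes, and an \emph{inner dislocation measure} $\nu_\inn$,
for the splitting of a gene together with the speciations it may cause.
\end{itemize}
Our aim is a simpler proof of this result. It is stated as
Theorem~\ref{thm:main} below, under the hypotheses of the 2018 arXiv version
of~\cite{Duc20}.

The main difficulty is that the jump measure is in general infinite, so that
de Finetti's theorem does not apply to it. The proof in~\cite{Duc20}, the only
one we know, quotes Bertoin's theorem for the outer jumps and adapts his
argument to the inner jumps. It first extends Kingman's paintbox
theorem~\cite{Kin82} to nested partitions, by marking blocks with independent
uniform variables as in~\cite{Ald85}. It then uses shifted measures to show
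that asymptotic frequencies exist almost everywhere, identifies the
dislocations by a passage to the limit, and finds the erosions by classifying
the orbits of the remaining atoms.

We replace all these steps by one identity. The restriction of a jump to the
even integers has the same intensity as the jump itself, so we may split this
intensity according to what happens to the odd integers, which we call
\emph{witnesses}:
\[
\text{intensity}
=\underbrace{\text{part where the witnesses are intact}}_{\text{erosion}}
+\underbrace{\text{part where they are not}}_{\text{dislocation}}.
\]
In the first part, at most one even integer can move. The second part is a
countable sum of \emph{finite} exchangeable measures, indexed by the first
witness that detects the jump. Naming each block after its least witness turns
each of these measures into the law of an exchangeable sequence on a countable
alphabet, and de Finetti's theorem gives the nested paintbox directly. Neither
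Kingman's theorem nor Bertoin's is used.

Several ingredients are borrowed. The construction of the jump measure in
Section~\ref{sec:measure} and the reduction in Lemma~\ref{lem:reduction} are
condensed from~\cite{Duc20}, and are proved here in full. Partitions with a
distinguished point go back to Foucart~\cite{Fou11}. Setting aside an infinite
part of the index set is a familiar device in
exchangeability~\cite{Ald85,Kal05}; see~\cite{FHP} for its use with
hierarchies. The finite measures mentioned above are relatives of Bertoin's
shifted measures, and the pigeonhole principle~\ref{F:pigeon} below also
underlies his treatment of erosion. Decompositions of infinite exchangeable
measures in other settings appear in~\cite{Cra16,BMS}. Our contribution is the
proof of Proposition~\ref{prop:witness}, in which the witnesses separate
erosion from dislocation and produce the paintbox at the same time.

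Section~\ref{sec:defs} fixes notation, and Section~\ref{sec:measure}
constructs the jump measure. Section~\ref{sec:simple} presents the possible
jumps, then states and proves the theorem. Section~\ref{sec:unique}, which is
not needed for the proof, discusses uniqueness of the parameters.

\section{Definitions, notation}\label{sec:defs}

Let $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. For partitions of a set, we
write $\zeta\preceq\xi$ if $\zeta$ is finer than $\xi$, and $x\sim_\zeta y$ if
$x$ and $y$ share a block of $\zeta$. The partition with one block is $\one$.

For a countable set $S$, let $\nest{S}$ be the set of \textbf{nested
partitions} of $S$, that is, of pairs $\pi=(\zeta,\xi)$ with
$\zeta\preceq\xi$. The blocks of $\zeta$ are the \textbf{inner} blocks and
those of $\xi$ the \textbf{outer} blocks. We order $\nest{S}$ coordinatewise.
An injection $\sigma:S'\to S$ defines $\pi^\sigma\in\nest{S'}$, in which $x$
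and $y$ share an inner (resp.\ outer) block when $\sigma(x)$ and $\sigma(y)$
do so in $\pi$. If $\sigma$ is an inclusion, this is the restriction
$\pi_{|S'}$. The restrictions to finite sets generate the topology of
$\nest{S}$.

Under a measure $m$ on $\nest{S}$, the canonical variable is
$\pi=(\zeta,\xi)$. We write $m(A,B)$ for $m(A\cap B)$, and $h_*m$ for the image
of $m$ under a map $h$. We shall use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:cyl} \emph{Cylinders.} Fix $e\in\nest{S}$ and finite sets
$F_n\uparrow S$. Two measures that give the same finite mass to each set
$\{\pi_{|F_n}=b\}$, $b\neq e_{|F_n}$, agree outside $\{e\}$. Indeed these sets,
together with $\varnothing$, form a countable $\pi$-system that covers
$\nest{S}\setminus\{e\}$ and generates its Borel sets.
\item\label{F:pigeon} \emph{Pigeonhole principle.} If infinitely many disjoint
events of equal mass lie in an event of finite mass, then they are null.
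\item\label{F:deF} \emph{De Finetti's theorem} \cite[Theorem~1.1]{Kal05}. Let
$C$ be countable. A finite measure on $C^\N$ that is invariant under
permutations of the coordinates equals $\int P^{\otimes\N}\lambda(\dd P)$ for
some finite measure $\lambda$ on the set of probability vectors on $C$.
\end{enumerate}

\section{Branching properties and the characteristic measure}
\label{sec:measure}

\begin{definition}
A \textbf{nested fragmentation} is a time-homogeneous Markov process
$\Pi=((\zeta(t),\xi(t)),\,t\geq0)$ in $\nest{\N}$, with nonincreasing
c\`adl\`ag paths, which is \textbf{strongly exchangeable}: if $\P_\pi$ denotes
its law started from $\pi$, then $\Pi^\sigma$ has law $\P_{\pi^\sigma}$ under
$\P_\pi$, for every $\pi$ and every injection $\sigma:\N\to\N$. It is
\textbf{simple} if almost surely, at every jump time $t$,
\begin{itemize}
\item (outer branching) at most one block $B$ of $\xi(t-)$ satisfies
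$\Pi(t)_{|B}\neq\Pi(t-)_{|B}$;
\item (inner branching) at most one block of $\zeta(t-)$ is split in
$\zeta(t)$.
\end{itemize}
\end{definition}

From now on, $\Pi$ is a simple nested fragmentation.

\subsection{Transition rates}

Given $a\in\nest{[n]}$, extend it to some $\omega\in\nest{\N}$ having
infinitely many outer blocks, each made of infinitely many infinite inner
blocks. Every other extension of $a$ is of the form $\omega^\sigma$, for an
injection $\sigma$ that fixes the points of $[n]$: choose
$\sigma(n+1),\sigma(n+2),\ldots$ one at a time. By strong exchangeability, the
law of $\Pi_{|[n]}$ under $\P_\pi$ thus depends only on $\pi_{|[n]}$. So
$\Pi_{|[n]}$ is a c\`adl\`ag Markov chain on a finite set. Let $q(a,b)$,
$a\neq b$, be its transition rates.

These rates are invariant under relabelling, so they make sense on any finite
set $F$. For $F'\subset F$, $a\in\nest{F}$ and $b'\neq a_{|F'}$,
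differentiating the transition probabilities at time $0$ gives
\begin{equation}\label{eq:consistent}
q(a_{|F'},b')=\sum_{b\,:\,b_{|F'}=b'}q(a,b).
\end{equation}
If $q(a,b)>0$, the first jump from $a$ leads to $b$ with positive probability.
Distinct blocks of $a$ are traces of distinct blocks of $\Pi$ just before that
jump. Therefore
\begin{equation}\label{eq:support}
q(a,b)>0\quad\Longrightarrow\quad
\begin{cases}
b\preceq a,\\
b\text{ differs from }a\text{ on only one outer block of }a,\\
\text{at most one inner block of }a\text{ is split in }b.
\end{cases}
\end{equation}

\subsection{The characteristic measure}

Let $\rows$ be the partition of $\N^2$ into its rows $\{i\}\times\N$, and let
$e=(\rows,\one)\in\nest{\N^2}$. The \textbf{characteristic measure} of $\Pi$,
called its $M$-invariant measure in~\cite{Duc20}, is the intensity of the
jumps out of $e$.

\begin{prop}\label{prop:mu}
There is a unique measure $\mu$ on $\nest{\N^2}$ such that $\mu(\{e\})=0$ and
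\[
\mu(\pi_{|F}=b)=q(e_{|F},b)\qquad
\text{for all finite }F\subset\N^2\text{ and }b\neq e_{|F}.
\]
It determines the law of $\Pi$. Moreover:
\begin{enumerate}[(a)]
\item $\mu(\pi_{|F}\neq e_{|F})<\infty$ for every finite $F$;
\item $\mu$ is invariant under the permutations of $\N^2$ that map rows onto
rows;
\item $\mu$-a.e., $\zeta\preceq\rows$ and at most one row is not a block of
$\zeta$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $F_n=[n]^2$ and fix $n$. For $N\geq n$, give mass $q(e_{|F_N},b)$ to each
$b\in\nest{F_N}$ such that $b_{|F_n}\neq e_{|F_n}$. By~\eqref{eq:consistent}
these finite measures are consistent in $N$, so Kolmogorov's theorem extends
them to a measure $\mu_n$ on $\nest{\N^2}$. It is the restriction of
$\mu_{n+1}$ to $\{\pi_{|F_n}\neq e_{|F_n}\}$, and we let $\mu$ be the
increasing limit of the $\mu_n$. Uniqueness is~\ref{F:cyl}. Property~(a) is
clear, (b) follows from uniqueness since these permutations fix $e$, and (c)
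follows from~\eqref{eq:support}.

By~\eqref{eq:support}, $q(a,b)$ vanishes unless $b\preceq a$ and $b$ differs
from $a$ on a single outer block $B$. In that case \eqref{eq:consistent}
and~\eqref{eq:support} give $q(a,b)=q(a_{|B},b_{|B})$. Since $a_{|B}$ has one
outer block, it is a relabelling of some $e_{|F}$. So $\mu$ determines all the
rates, and hence the law of $\Pi$.
\end{proof}

\section{Simple fragmentations}\label{sec:simple}

\subsection{Examples of jumps}

Let $\nest{\star}$ be the set of nested partitions of $\N\cup\{\star\}$ in
which $\{\star\}$ is an inner block. One can think of $\N$ as the block that
breaks, and of $\star$ as a marker for its original species. Injections of
$\N$ act on $\nest{\star}$ by fixing $\star$. The unbroken state is
$e_\star=(\{\{\star\},\N\},\one)$.

\paragraph{Erosion}
Let $\epsilon^1_j$ be obtained from $e_\star$ by making $\{j\}$ an inner
block, and $\epsilon^2_j$ by making $\{j\}$ both an inner and an outer block.
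For $r=1,2$, put $\ero^r=\sum_{j\geq1}\delta_{\epsilon^r_j}$.

\paragraph{Dislocation}
A \textbf{colour} is an element $(k,l)$ of the countable set
\[
C=\{(0,0)\}\cup\big((\N\cup\{\star\})\times(\N\cup\{0\})\big).
\]
Here $k$ names an outer block, $l$ names an inner block within it, and $0$
stands for ``alone''. A sequence of colours $z=((k_j,l_j),\,j\geq1)$ defines
$\Phi(z)=(\zeta,\xi)\in\nest{\star}$ as follows: for distinct $i,j\in\N$,
\begin{equation}\label{eq:Phi}
\begin{aligned}
j\sim_\xi\star&\iff k_j=\star,\\
i\sim_\xi j&\iff k_i=k_j\neq0,\\
i\sim_\zeta j&\iff k_i=k_j\text{ and }l_i=l_j\neq0.
\end{aligned}
\end{equation}
The \textbf{paintbox} of a probability vector $P$ on $C$ is
$\bar\rho_P=\Phi_*P^{\otimes\N}$. We encode $P$ by the numbers
\[
u_l=P(\star,l),\quad s_{k,l}=P(k,l),\quad
\bar u=\sum_{l\geq0}P(\star,l),\quad \bar s_k=\sum_{l\geq0}P(k,l)
\qquad(k,l\geq1).
\]
They are arbitrary nonnegative numbers subject to $\sum_lu_l\leq\bar u$,
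$\sum_ls_{k,l}\leq\bar s_k$ and $\bar u+\sum_k\bar s_k\leq1$. We call $P$ a
\textbf{bivariate mass partition} if $u_l$ and $s_{k,l}$ are nonincreasing in
$l$, and the vectors $(\bar s_k,s_{k,1},s_{k,2},\ldots)$ are lexicographically
nonincreasing in $k$. Such vectors are denoted by $\bp$, and they form the set
$\bimass$. These are the same objects as in~\cite{Duc20}, where the colours
are drawn by throwing uniform points into subintervals of $[0,1]$.

Any $P$ can be ranked into some $P^\downarrow\in\bimass$: discard the names
$k,l\geq1$ of zero mass and renumber the others, first the $l$ for each $k$,
then the $k$. This is possible because only finitely many masses exceed any
given positive number. Ranking is a Borel map, and
$\bar\rho_{P^\downarrow}=\bar\rho_P$ because~\eqref{eq:Phi} does not depend on
the choice of names.

For a measure $\nu$ on $\bimass$, put
$\bar\rho_\nu=\int\bar\rho_\bp\,\nu(\dd\bp)$. We call $\nu$ a
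\textbf{dislocation measure} if
\begin{equation}\label{eq:nu}
\nu(u_1=1)=0\qquad\text{and}\qquad\int(1-u_1)\,\nu(\dd\bp)<\infty.
\end{equation}
The usual set $\masspart$ of mass partitions, that is of sequences
$s_1\geq s_2\geq\cdots\geq0$ with $\sum_ls_l\leq1$, is identified with
$\{\bar u=1\}\subset\bimass$ by setting $u_l=s_l$. For such a $\bp$, the law of
$\zeta_{|\N}$ under $\bar\rho_\bp$ is Kingman's paintbox.

\paragraph{Outer jumps}
For $\pi=(\zeta,\xi)\in\nest{\star}$, let $f(\pi)\in\nest{\N^2}$ have the rows
as inner blocks, with rows $i$ and $i'$ in the same outer block if and only if
$i\sim_\zeta i'$. For a measure $\nu$ on $\masspart$, define
\[
\ero^\out=f_*\ero^1,\qquad\widehat\rho_\nu=f_*\bar\rho_\nu.
\]
Under $\ero^\out$ one row leaves the outer block, and under $\widehat\rho_\nu$
the rows are regrouped by a Kingman paintbox.

\paragraph{Inner jumps}
For $\pi\in\nest{\star}$ and $i\geq1$, let $g_i(\pi)\in\nest{\N^2}$ be obtained
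by renaming each $j\in\N$ as $(i,j)$, and replacing $\star$ by all the rows
other than the $i$-th. Each of these rows is an inner block, and they all lie
in the outer block that contained $\star$. For $r=1,2$ and a measure $\nu$ on
$\bimass$, define
\[
\ero^{\inn,r}=\sum_{i\geq1}(g_i)_*\ero^r,\qquad
\widetilde\rho_\nu=\sum_{i\geq1}(g_i)_*\bar\rho_\nu.
\]

\subsection{Characterization and reduction to one sequence}

\begin{theorem}[Duchamps~\cite{Duc20}]\label{thm:main}
Let $\mu$ be the characteristic measure of a simple nested fragmentation.
There are constants $c_\out,c_{\inn,1},c_{\inn,2}\geq0$, a measure $\nu_\out$
on $\masspart$ with $\nu_\out(s_1=1)=0$ and
$\int(1-s_1)\,\nu_\out(\dd\mathbf{s})<\infty$, and a measure $\nu_\inn$ on
$\bimass$ satisfying~\eqref{eq:nu}, such that
\[
\mu=c_\out\ero^\out+c_{\inn,1}\ero^{\inn,1}+c_{\inn,2}\ero^{\inn,2}
+\widehat\rho_{\nu_\out}+\widetilde\rho_{\nu_\inn}.
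\]
\end{theorem}

Given $\pi\in\nest{\star}$, say that $I\subset\N$ is \textbf{intact} if $\pi$
and $e_\star$ have the same restriction to $I\cup\{\star\}$. This means that
$I$ lies in one inner block, inside the outer block of $\star$. A measure $m$
on $\nest{\star}$ is \textbf{admissible} if it is invariant under permutations
of $\N$ and
\[
m(\{e_\star\})=0,\qquad m([n]\text{ is not intact})<\infty
\quad\text{for all }n.
\]

\begin{lemma}\label{lem:reduction}
There are admissible measures $m_\out$, carried by $\{\xi=\one\}$, and
$m_\inn$, carried by $\{\N\notin\zeta\}$, such that
\[
\mu=f_*m_\out+\sum_{i\geq1}(g_i)_*m_\inn.
\]
\end{lemma}

\begin{proof}
We use properties (a)--(c) of Proposition~\ref{prop:mu}. Let
$A_0=\{\zeta=\rows\}$. For $i\geq1$, let $A_i$ be the event that
$\zeta\preceq\rows$ and that row $i$ is the only row which is not a block of
$\zeta$. These events are disjoint, and by~(c) they carry $\mu$.

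The map $f$ is a Borel isomorphism from $\{\xi=\one\}\subset\nest{\star}$ onto
$A_0$, and it sends $e_\star$ to $e$. So
$\mu(\point,A_0)=f_*m_\out$ for a measure $m_\out$ on $\{\xi=\one\}$, which is
admissible by (a) and~(b).

Now fix $x,y\in\N^2$, and let $i$ range over the rows that contain neither of
them. The disjoint events $A_i\cap\{x\nsim_\xi y\}$ have equal mass by~(b),
and $\mu(x\nsim_\xi y)<\infty$ by~(a). By~\ref{F:pigeon} they are null. Hence,
a.e.\ on $A_i$, all the rows other than the $i$-th lie in one outer block. In
other words $\pi=g_i(\pi^{\tau_i})$, where $\tau_i(j)=(i,j)$ and
$\tau_i(\star)=(i+1,1)$. The measure
\[
m_\inn=\mu(\pi^{\tau_i}\in\point,A_i)
\]
is carried by $\{\N\notin\zeta\}$. By (a) and~(b), it is admissible and does
not depend on $i$. Finally $\mu(\point,A_i)=(g_i)_*m_\inn$.
\end{proof}

\subsection{Erosion and dislocation through witnesses}

\begin{prop}\label{prop:witness}
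Every admissible measure can be written
$m=c_1\ero^1+c_2\ero^2+\bar\rho_\nu$, with $c_1,c_2\geq0$ and $\nu$ a
dislocation measure on $\bimass$.
\end{prop}

\begin{proof}
An injection $\sigma:\N\to\N$ agrees on each $[n]$ with a permutation. So,
by~\ref{F:cyl},
\begin{equation}\label{eq:inv}
m(\pi^\sigma\in B)=m(B)\qquad\text{for every Borel set }B\not\ni e_\star.
\end{equation}
Let $W$ be the set of odd integers, which we call \textbf{witnesses}, and let
$G$ be the event that $W$ is not intact. Let $\pi'=\pi^\sigma$ for
$\sigma(j)=2j$. By~\eqref{eq:inv},
\begin{equation}\label{eq:split}
m=m(\pi'\in\point,G^c)+m(\pi'\in\point,G)\qquad\text{outside }\{e_\star\}.
\end{equation}

\textbf{1) Pairs.} We claim that $m$-a.e., for all distinct even integers
$i$ and $j$:
\begin{enumerate}[(i)]
\item any inner or outer block that contains $i$ and $j$ contains a witness;
\item any inner block that contains $W$ contains $i$ or $j$.
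\end{enumerate}
Consider the three families of events, indexed by $n\geq3$,
\[
\big\{\{1,n\}\in\zeta\big\},\qquad
\big\{\{1,n\}\in\xi_{|\N}\big\},\qquad
\big\{\N\setminus\{1,n\}\in\zeta\big\}.
\]
Within each family, the events are disjoint and of equal mass, and they lie in
$\{1\nsim_\zeta2\}$, which has finite mass. By~\ref{F:pigeon} they are all
null. Take an injection $\sigma$ with image $W\cup\{i,j\}$ such that
$\sigma(1)=i$ and $\sigma(3)=j$. If (i) or (ii) fails for $i$ and $j$, then
$\pi^\sigma$ belongs to one of the three events with $n=3$. The claim follows
from~\eqref{eq:inv}.

\textbf{2) Erosion.} On $G^c$, the set $W$ lies in one inner block, inside the
outer block of $\star$. By~(ii), this inner block misses at most one even
integer. So $\pi'$ is $e_\star$, or some $\epsilon^1_j$, or some
$\epsilon^2_j$. Permuting the even integers shows that
$c_r=m(\pi'=\epsilon^r_j,G^c)$ does not depend on $j$. It is finite, being at
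most $m(\{\epsilon^r_1\})$ by~\eqref{eq:split}. Thus the first term
of~\eqref{eq:split} equals $c_1\ero^1+c_2\ero^2$ outside $\{e_\star\}$.

\textbf{3) Dislocation.} For $j\geq1$, define a colour $Z_j=(k_j,l_j)$ as
follows. Let $l_j$ be the least witness in the inner block of $2j$. Let
$k_j=\star$ if $2j\sim_\xi\star$, and otherwise let $k_j$ be the least witness
in the outer block of $2j$. In both cases, use the value $0$ if there is no
such witness. Note that $k_j=0$ forces $l_j=0$, so $Z_j\in C$. By~(i),
\[
\pi'=\Phi(Z)\qquad m\text{-a.e.}
\]
Let $G_n$ be the event that $n$ is the least integer for which $W\cap[n]$ is
not intact. The events $G_n$ partition $G$, and each has finite mass. A
permutation of the even integers preserves $m$ and $G_n$, and it permutes the
$Z_j$. Hence~\ref{F:deF} gives
$m(Z\in\point,G_n)=\int P^{\otimes\N}\lambda_n(\dd P)$ for a finite measure
$\lambda_n$. With $\lambda=\sum_n\lambda_n$, we get
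\[
m(\pi'\in\point,G)=\int\bar\rho_{P^\downarrow}\,\lambda(\dd P).
\]
Let $\nu$ be the restriction to $\{u_1<1\}$ of the image of $\lambda$ under
ranking. For $n\geq2$,
\begin{equation}\label{eq:intact}
\bar\rho_\bp([n]\text{ is intact})=\sum_{l\geq1}u_l^n\leq u_1^{n-1}.
\end{equation}
So $\bar\rho_\bp=\delta_{e_\star}$ if $u_1=1$, and
$\bar\rho_\bp(\{e_\star\})=0$ otherwise. Now~\eqref{eq:split} reads
$m=c_1\ero^1+c_2\ero^2+\bar\rho_\nu$, and neither side charges $e_\star$.
Finally, \eqref{eq:intact} with $n=2$ gives
\[
\int(1-u_1)\,\nu(\dd\bp)\leq\bar\rho_\nu([2]\text{ is not intact})
\leq m([2]\text{ is not intact})<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:witness} to the two measures of
Lemma~\ref{lem:reduction}. For the inner one we get
\[
m_\inn=c_{\inn,1}\ero^1+c_{\inn,2}\ero^2+\bar\rho_{\nu_\inn}.
\]
For the outer one, $m_\out(1\nsim_\xi\star)=0$ forces $c_2=0$ and $\bar u=1$
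$\nu$-a.e. So $m_\out=c_\out\ero^1+\bar\rho_{\nu_\out}$, where $\nu_\out$ is a
dislocation measure on $\masspart$. Substituting both expressions in
Lemma~\ref{lem:reduction} gives the theorem.
\end{proof}

\section{Application to identifiability}\label{sec:unique}

If $\bp$ is the bivariate mass partition with $s_{1,1}=1$, then
$\widetilde\rho_{\delta_\bp}=\ero^\out$. An atom of $\nu_\inn$ at this point
can therefore be traded for outer erosion. This is the only ambiguity in
Theorem~\ref{thm:main}.

\begin{corollary}
The parameters in Theorem~\ref{thm:main} can be chosen so that
$\nu_\inn(s_{1,1}=1)=0$, and they are then unique.
\end{corollary}

\begin{proof}
The probability
$\bar\rho_\bp(\N\in\zeta)=\lim_n\big(\sum_lu_l^n+\sum_{k,l}s_{k,l}^n\big)$
equals $1$ if $u_1=1$ or $s_{1,1}=1$, and $0$ otherwise. Since
$m_\inn(\N\in\zeta)=0$, the measure $\nu_\inn$ constructed above satisfies the
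extra condition.

Conversely, consider any representation that satisfies it. Its outer terms are
carried by $A_0$, and its inner terms indexed by row $i$ are carried by $A_i$.
It therefore comes from decompositions of $m_\out$ and $m_\inn$ as in
Proposition~\ref{prop:witness}, and it remains to see that such a
decomposition of an admissible $m$ is unique. By the law of large numbers,
ranking the asymptotic frequencies of the blocks returns $\bp$ almost surely
under $\bar\rho_\bp$. Applied to $\epsilon^r_j$, it returns the element with
$u_1=1$. So $\nu$ is the restriction to $\{u_1<1\}$ of the image of $m$ under
this map, and $c_r=m(\{\epsilon^r_1\})$.
\end{proof}

\phantomsection
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Ald85}
D.~Aldous.
\newblock Exchangeability and related topics.
\newblock In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour
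XIII--1983}, Lecture Notes in Mathematics 1117, pages 1--198. Springer, 1985.

\bibitem{Ald96}
D.~Aldous.
\newblock Probability distributions on cladograms.
\newblock In \emph{Random Discrete Structures}, pages 1--18. Springer, 1996.

\bibitem{Ber01}
J.~Bertoin.
\newblock Homogeneous fragmentation processes.
\newblock \emph{Probability Theory and Related Fields}, 121:301--318, 2001.

\bibitem{Ber06}
J.~Bertoin.
\newblock \emph{Random Fragmentation and Coagulation Processes}.
\newblock Cambridge University Press, 2006.

\bibitem{BDLS18}
A.~Blancas, J.-J. Duchamps, A.~Lambert, and A.~Siri-J\'egousse.
\newblock Trees within trees: simple nested coalescents.
\newblock \emph{Electronic Journal of Probability}, 23, 2018.
arXiv:1803.02133.

\bibitem{BMS}
F.~Br\"uck, J.-F. Mai, and M.~Scherer.
\newblock Exchangeable min-id sequences: characterization, exponent measures
and non-decreasing id-processes.
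\newblock arXiv:2010.03279.

\bibitem{Cra16}
H.~Crane.
\newblock Combinatorial L\'evy processes.
\newblock arXiv:1612.05746.

\bibitem{Cra17}
H.~Crane.
\newblock Generalized Markov branching trees.
\newblock \emph{Advances in Applied Probability}, 49(1):108--133, 2017.

\bibitem{Duc20}
J.-J. Duchamps.
\newblock Trees within trees II: nested fragmentations.
\newblock \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et
Statistiques}, 56(2):1203--1229, 2020. arXiv:1807.05951.

\bibitem{FHP}
N.~Forman, C.~Haulk, and J.~Pitman.
\newblock A representation of exchangeable hierarchies by sampling from random
real trees.
\newblock arXiv:1101.5619.

\bibitem{Fou11}
C.~Foucart.
\newblock Distinguished exchangeable coalescents and generalized
Fleming--Viot processes with immigration.
\newblock \emph{Advances in Applied Probability}, 43(2):348--374, 2011.

\bibitem{HMPW08}
B.~Haas, G.~Miermont, J.~Pitman, and M.~Winkel.
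\newblock Continuum tree asymptotics of discrete fragmentations and
applications to phylogenetic models.
\newblock \emph{The Annals of Probability}, 36(5):1790--1837, 2008.

\bibitem{Kal05}
O.~Kallenberg.
\newblock \emph{Probabilistic Symmetries and Invariance Principles}.
\newblock Springer, 2005.

\bibitem{Kin82}
J.~F.~C. Kingman.
\newblock The coalescent.
\newblock \emph{Stochastic Processes and their Applications}, 13(3):235--248,
1982.

\bibitem{Mad97}
W.~P. Maddison.
\newblock Gene trees in species trees.
\newblock \emph{Systematic Biology}, 46(3):523--536, 1997.

\end{thebibliography}

\end{document}
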